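\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=3.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{question}[definition]{Question}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
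\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\tors}{\mathrm{tors}}

\title[Torsion over composita of function fields]{Bounding torsion over composita of function fields of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a complex function field and let $L$ be the compositum of all its extensions of degree at most $d$, or any other Galois extension of $K$ of finite exponent. We prove that the monodromy group of a non-isotrivial abelian variety over a finite subextension of $L$ contains a bounded number of elements of bounded displacement that generate a group which is not virtually solvable. The bounds do not depend on the subextension. This has two kinds of consequences. The first concerns torsion: over the infinite extension $L$, level structures on non-isotrivial abelian varieties of given dimension are uniformly bounded, and so is the torsion of those of $\GL_2$-type, while elliptic curves satisfy a uniform open image theorem. The second concerns rational points: modular curves of large level and curves of large systole have only constant points over $L$, and $L$ is not a large field.
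\end{abstract}

\maketitle

\section{Introduction}

Uniform bounds for torsion points are usually sought over fields of bounded size, such as number fields of bounded degree or function fields of curves of bounded genus or gonality. This problem has a long history, for which we refer to \cite{abramovich,bakker,hwang,merel,nadel,noguchi}. Far less is known about what happens when all the extensions of a given size are put together.

This paper deals with infinite extensions of that kind. We first fix some terminology. A \emph{complex function field} is a finite extension $K$ of $\C(t)$, and its \emph{gonality} is the least value of $[K:\C(t)]$ as $t$ varies in $K\setminus\C$. An abelian variety over an algebraic extension of $K$ is \emph{isotrivial} if over $\overline K$ it becomes isomorphic to one defined over $\C$. For a field $K$ of characteristic $0$ and $d\geq 2$, we write $K^{(d)}$ for the compositum of all extensions of $K$ of degree at most $d$. A Galois extension has \emph{exponent dividing $e$} if $\sigma^e=1$ for every element $\sigma$ of its Galois group. For instance, $K^{(d)}/K$ has exponent dividing $d!$.

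The fields $\Q^{(d)}$ were studied by Bombieri and Zannier \cite{bombieri}. For elliptic curves \emph{defined over $\Q$}, the torsion subgroups over $\Q^{(2)}$ and $\Q^{(3)}$ have been classified in \cite{laska,fujita,daniels}. One is then led to ask how much of the theorems of Merel and Faltings survives when $K^{(d)}$ itself is taken as the ground field.

\begin{question}\label{question}
Let $K$ be a number field or a complex function field, and let $d\geq 2$.
\begin{enumerate}
\item Is the order of $E(K^{(d)})_{\tors}$ bounded, as $E$ ranges over all elliptic curves defined over $K^{(d)}$ (non-isotrivial, in the function field case)?
\item Is there a smooth curve over $K^{(d)}$ whose set of rational points is finite and non-empty?
\end{enumerate}
\end{question}

A field over which no curve as in (2) exists is called \emph{large}, or \emph{ample}. The notion is due to Pop \cite{pop}, and deciding it for explicit infinite extensions is notoriously difficult (see \cite{barysoroker}). To our knowledge, neither part of Question \ref{question} has been answered in the literature for $K=\Q$ or for $K=\C(t)$. Here we answer both parts in the affirmative for all complex function fields and all $d$.

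In the next three statements $K$ is a complex function field of gonality at most $n$, and $L/K$ is a Galois extension of exponent dividing $e$. The first one (Theorems \ref{torsion} and \ref{open_image}) contains the answer to (1). Recall that an abelian variety $A/L$ is of \emph{$\GL_2$-type} if $\End_L(A)\otimes\Q$ contains a number field of degree $\dim A$.

\begin{theorem}\label{intro_torsion}
Let $A/L$ be a non-isotrivial abelian variety of $\GL_2$-type and dimension $g$. Then the order of $A(L)_{\tors}$ is bounded in terms of $g$, $e$ and $n$. If $g=1$, the index of the image of $\Gal(\overline L/L)$ in $\SL_2(\widehat\Z)$ is bounded in terms of $e$ and $n$.
\end{theorem}

For arbitrary abelian varieties we bound level structures, and in fact we show that division fields of large prime level are never solvable (Theorem \ref{level}).

\begin{theorem}\label{intro_level}
There is a constant $N_0$, depending only on $g$, $e$ and $n$, such that the following hold for every non-isotrivial abelian variety $A/L$ of dimension $g$.
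\begin{enumerate}
\item If $A[N]\subseteq A(L)$, then $N\leq N_0$.
\item If $\ell>N_0$ is prime, then $\Gal(L(A[\ell])/L)$ is not solvable.
\end{enumerate}
\end{theorem}

Let us compare these statements with what is known for $L=K$. For elliptic curves, they follow from lower bounds on the gonality of modular curves \cite{abramovich}. Level structures in higher dimension were bounded by Nadel \cite{nadel}, Noguchi \cite{noguchi}, and Hwang and To \cite{hwang}. Torsion in the presence of real multiplication was bounded by Bakker and Tsimerman \cite{bakker}, and a bound for general abelian varieties has been announced by Looper and Yap \cite{looper}. In all these works the constant depends on the genus or on the gonality of the field over which the torsion points are defined. They therefore give no bound over $K^{(d)}$. Indeed, by the Castelnuovo--Severi inequality a double cover with sufficiently many branch points has twice the gonality of its base, so already $K^{(2)}$ has finite subextensions of arbitrarily large gonality.

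In Section \ref{sec:curves} we pass to rational points on curves. The \emph{systole} of a compact Riemann surface of genus at least $2$ is the length of its shortest closed hyperbolic geodesic. The following result (Theorems \ref{constant_points} and \ref{not_large}) answers part (2) of Question \ref{question}.

\begin{theorem}\label{intro_curves}
Let $C$ be a complex curve of sufficiently large systole, or the modular curve $X(N)$ with $N$ sufficiently large, in terms of $e$ and $n$. Then $C(L)=C(\C)$. Moreover, no Galois extension of finite exponent of a function field of one variable over a field of characteristic $0$ is large.
\end{theorem}

It follows that such curves cannot be parametrized by any number of algebraic functions of bounded degree, nested to a bounded depth (Corollary \ref{nested}). This is a bounded analogue of Zariski's problem on the parametrization of curves by radicals \cite{zariski,pirola}.

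All of the above is deduced from Theorem \ref{short}, which finds short elements in the monodromy group of a period map on a cover $X\to\PP^1$. We subdivide the plane into dyadic rectangles, and write the area of the period map as a sum of contributions of the graphs that appear when a rectangle is cut in two. Each such graph has a fundamental group on two generators. When the cover has bounded exponent, the preimage of the graph in $X$ therefore falls into components of bounded size, however large the degree of $X$ may be. Every component contributes a bounded amount, and contributes nothing if its monodromy is virtually solvable. For a well placed grid, there are too few long components to account for the whole area.

Several ingredients of this argument are classical. The expression of the area through translation numbers goes back to Milnor \cite{milnor}, and was developed for surfaces with boundary by Burger, Iozzi and Wienhard \cite{biw}. The principle that amenable pieces carry no bounded cohomology is Gromov's \cite{gromov}. Our count of long edges over all scales is in the spirit of the degree estimate of Bourgain, Brezis and Nguyen \cite{bbn}.

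The method is analytic, and it says nothing about number fields or about positive characteristic. In particular, Question \ref{question} remains open for $K=\Q$. We also do not bound the full torsion subgroup of abelian varieties that are not of $\GL_2$-type.

\section{Short elements in monodromy groups}\label{sec:short}

We begin by collecting some facts about the Siegel upper half space $\HH_g$. For $Z\in\HH_g$ we put $Y\coloneqq\im Z$. We give $\HH_g$ the $\Sp_{2g}(\R)$-invariant K\"ahler metric $\tr(Y^{-1}dZ\,Y^{-1}d\overline Z)$, which for $g=1$ is the hyperbolic metric, and we write $\dist$ for the associated distance. The K\"ahler form is $d\beta$, where
$$\beta\coloneqq\tr(Y^{-1}\,d\re Z)=-d^c\log\det Y,\qquad d^c=i(\overline\partial-\partial).$$
By the Cauchy--Schwarz inequality, $|\beta(v)|\leq\sqrt g\,\|v\|$ for every tangent vector $v$. For $\gamma\in\Sp_{2g}(\R)$ with lower blocks $\gamma_{21},\gamma_{22}$, let $J(\gamma,Z)\coloneqq\det(\gamma_{21}Z+\gamma_{22})$. The identity $\det\im(\gamma Z)=|J(\gamma,Z)|^{-2}\det Y$ gives
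\begin{equation}\label{eq:beta}
\gamma^*\beta=\beta+2\,d\arg J(\gamma,\cdot).
\end{equation}

Let $\widetilde G$ be the set of pairs $(\gamma,\varphi)$, where $\gamma\in\Sp_{2g}(\R)$ and $\varphi\colon\HH_g\to\R$ is a continuous function with $e^{i\varphi(Z)}=J(\gamma,Z)^2/|J(\gamma,Z)|^2$. With the product
$$(\gamma,\varphi)(\gamma',\varphi')\coloneqq(\gamma\gamma',\varphi\circ\gamma'+\varphi'),$$
this is a central extension of $\Sp_{2g}(\R)$ by $2\pi\Z$. The next lemma recalls the construction of the translation number on $\widetilde G$.

\begin{lemma}\label{translation}
For $u=(\gamma,\varphi)\in\widetilde G$, write $u^k=(\gamma^k,\varphi_k)$. The limit $\tau(u)\coloneqq\lim_{k\to\infty}\varphi_k(Z)/k$ exists, does not depend on $Z$, and has the following properties.
\begin{enumerate}
\item $\tau$ is invariant under conjugation, and $\tau(u^{-1})=-\tau(u)$.
\item $|\tau(uu')-\tau(u)-\tau(u')|\leq 6\pi g$ for all $u,u'\in\widetilde G$.
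\item The restriction of $\tau$ to a virtually solvable subgroup is a homomorphism.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Z,Z'\in\HH_g$. Since $\HH_g$ is convex, $t\mapsto J(\gamma,Z+t(Z'-Z))$ is a polynomial of degree at most $g$ without zeros in $[0,1]$. The argument of each of its linear factors varies by less than $\pi$ on $[0,1]$, and so
\begin{equation}\label{eq:oscillation}
|\varphi(Z)-\varphi(Z')|\leq 2\pi g.
\end{equation}
Hence, for fixed $Z$, the map $(\gamma,\varphi)\mapsto\varphi(Z)$ is a quasimorphism. Its homogenization is $\tau$, and it is independent of $Z$ by \eqref{eq:oscillation}. Every homogeneous quasimorphism satisfies (1) and restricts to a homomorphism on amenable subgroups \cite[Chapter 2]{calegari}, which gives (3).

Since $\varphi_k(Z)=\sum_{j=0}^{k-1}\varphi(\gamma^jZ)$, inequality \eqref{eq:oscillation} shows that $|\tau(u)-\varphi(Z)|\leq2\pi g$ for every $Z$. Applying this to $uu'$ and $u'$ at $Z$, and to $u$ at $\gamma'Z$, yields (2).
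\end{proof}

We now describe the objects to which the main theorem applies.

\begin{definition}\label{datum}
A \emph{period datum of rank $g$} consists of:
\begin{enumerate}
\item a compact connected Riemann surface $X$ and a non-constant holomorphic map $q\colon X\to\PP^1$;
\item a finite set $B\subseteq\PP^1$ with at least three elements, containing $\infty$ and all branch points of $q$; we put $X^\circ\coloneqq X\setminus q^{-1}(B)$;
\item a homomorphism $\rho\colon\pi_1(X^\circ)\to\Sp_{2g}(\R)$ and a non-constant $\rho$-equivariant holomorphic map $f$ from the universal cover of $X^\circ$ to $\HH_g$.
\end{enumerate}
\end{definition}

Fix a period datum. The pullback under $f$ of the metric of $\HH_g$ descends to $X^\circ$. In terms of the coordinate $z=x+iy$ of the base, it has the form $\mu|dz|$ for a continuous function $\mu\colon X^\circ\to[0,\infty)$. For a piecewise smooth curve or a finite graph $c$ in $X^\circ$ we put
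$$\len(c)\coloneqq\int_c\mu\,|dz|,\qquad\text{and we let}\qquad \cA\coloneqq\int_{X^\circ}\mu^2\,dx\,dy.$$
By the Ahlfors--Schwarz lemma, $\mu|dz|$ is bounded by a constant multiple of the complete hyperbolic metric of $X^\circ$. Hence $0<\cA<\infty$, and $\len(c)\to0$ when $c$ is a horocycle shrinking to a puncture.

The group $\pi_1(X^\circ)$ is free, so we may fix a lift $\widetilde\rho\colon\pi_1(X^\circ)\to\widetilde G$ of $\rho$. For a closed curve $c$ in $X^\circ$ we write $\tau(c)$ for the value of $\tau\circ\widetilde\rho$ on its conjugacy class. If $\alpha$ is an oriented simple closed curve in $\PP^1\setminus B$, then $q^{-1}(\alpha)$ is a disjoint union of oriented closed curves, and we let $\Phi(\alpha)$ be the sum of $\tau(c)$ over them. This number depends only on the free homotopy class of $\alpha$. It changes sign with the orientation, and it vanishes if $\alpha$ is contractible.

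\begin{proposition}\label{area}
For $p\in B$, let $\alpha_p$ be a small positively oriented circle around $p$. Then $\cA=\sum_{p\in B}\Phi(\alpha_p)$.
\end{proposition}
\begin{proof}
Write $\widetilde\rho(\sigma)=(\rho(\sigma),\varphi_\sigma)$. The functions $\varphi_\sigma\circ f$ form a cocycle for the action of $\pi_1(X^\circ)$ on the universal cover. Using a partition of unity, we find a smooth real function $\theta$ on the universal cover such that $\theta\circ\sigma=\theta+\varphi_\sigma\circ f$ for every $\sigma$. By \eqref{eq:beta}, the form $\eta\coloneqq f^*\beta-d\theta$ descends to $X^\circ$. Since $f$ is holomorphic, $d\eta=\mu^2\,dx\wedge dy$.

Let $c$ be a closed curve in $X^\circ$. Its $k$-th power lifts to a path from a point $\xi$ to $\sigma^k\xi$, where $\sigma$ represents $c$. Integrating along this path we get
$$\left|k\int_c\eta+\varphi_{\sigma^k}(f(\xi))\right|\leq k\sqrt g\,\len(c).$$
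Dividing by $k$ and letting $k\to\infty$, we obtain $|\int_c\eta+\tau(c)|\leq\sqrt g\,\len(c)$.

Now remove from $X^\circ$ a neighbourhood of each puncture $P$, bounded by a positively oriented horocycle $c_P$. By Stokes' theorem, the integral of $d\eta$ over what remains is $-\sum_P\int_{c_P}\eta$. As the horocycles shrink, the former tends to $\cA$ and the latter to $\sum_P\tau(c_P)=\sum_{p\in B}\Phi(\alpha_p)$.
\end{proof}

Next, we examine how $\Phi$ behaves when a rectangle is cut in two. Let $R\subseteq\C$ be a closed rectangle, divided by a segment into two rectangles $R'$ and $R''$. Assume that the graph $\Theta(R)\coloneqq\partial R'\cup\partial R''$ does not meet $B$, and orient all boundaries counterclockwise. We call the connected components of $q^{-1}(\Theta(R))$ the \emph{pieces over $R$}. For such a piece $\Sigma$, let $\delta(\Sigma)$ be the sum of $\tau(c)$ over the components $c$ of $q^{-1}(\partial R')$ and of $q^{-1}(\partial R'')$ that lie in $\Sigma$, minus the corresponding sum for $q^{-1}(\partial R)$. By construction,
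\begin{equation}\label{eq:cut}
\Phi(\partial R')+\Phi(\partial R'')-\Phi(\partial R)=\sum_{\Sigma\text{ over }R}\delta(\Sigma).
\end{equation}

\begin{lemma}\label{piece}
Let $\Sigma$ be a piece over $R$, of degree $k$ over $\Theta(R)$.
\begin{enumerate}
\item We have $|\delta(\Sigma)|\leq12\pi gk$.
\item If the image of $\pi_1(\Sigma)$ under $\rho$ is virtually solvable, then $\delta(\Sigma)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
A thin closed neighbourhood of $\Theta(R)$ is a pair of pants disjoint from $B$. Its oriented boundary curves are homotopic to $\partial R$ and to the reverses of $\partial R'$ and $\partial R''$. The component of its preimage that contains $\Sigma$ is a compact oriented surface which deformation retracts onto $\Sigma$. Let $h$ be the genus of this surface and $c_1,\ldots,c_m$ its oriented boundary curves. Then $2h+m-2=k$ and $\delta(\Sigma)=-\sum_i\tau(c_i)$. Moreover, suitable representatives of $c_1,\ldots,c_m$ in $\pi_1(\Sigma)$ have a product which is a product of $h$ commutators.

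By Lemma \ref{translation}, we have $|\tau|\leq6\pi g$ on a commutator, and hence $|\tau|\leq 2h\cdot6\pi g$ on a product of $h$ commutators. It follows that
$$|\delta(\Sigma)|\leq(m-1+2h)\cdot6\pi g=(k+1)\cdot6\pi g,$$
which proves (1). In the situation of (2), the image of $\pi_1(\Sigma)$ under $\widetilde\rho$ is a central extension of a virtually solvable group, so it is virtually solvable. Then $\tau$ is a homomorphism on it, and $\sum_i\tau(c_i)=0$.
\end{proof}

The last ingredient is the choice of a grid. For $w\in[0,1/2]^2\subseteq\C$ and $j\geq1$, let $\cG_j(w)$ be the union of the horizontal and vertical lines through the points of $w+2^{-j}\Z[i]$. Its \emph{edges} are the segments of Euclidean length $2^{-j}$ joining two of these points. We say that $w$ is \emph{generic} if no $\cG_j(w)$ meets $B$, which is the case for almost every $w$. For generic $w$ and $\lambda>0$, let $\nu_j(w,\lambda)$ be the number of lifts $\varepsilon\subseteq X^\circ$ of edges of $\cG_j(w)$ such that $\len(\varepsilon)\geq\lambda$.

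\begin{lemma}\label{grid}
For every $\lambda>0$ there is a generic $w$ with $\sum_{j\geq1}\nu_j(w,\lambda)\leq16\cA/\lambda^2$.
\end{lemma}
\begin{proof}
Let $\mu_j$ be the function that equals $\mu$ where $\mu\geq2^{j-1}\lambda$, and $0$ elsewhere. The integral of $\mu-\mu_j$ along a lifted edge of $\cG_j(w)$ is at most $\lambda/2$. Thus $\len(\varepsilon)\geq\lambda$ implies $\int_\varepsilon\mu_j|dz|\geq\lambda/2$, and
$$\nu_j(w,\lambda)\leq\frac2\lambda\int_{q^{-1}(\cG_j(w))}\mu_j\,|dz|.$$
Let $w$ be uniformly distributed in $[0,1/2]^2$, so that it is also uniformly distributed modulo $2^{-j}\Z[i]$. By Fubini's theorem, the mean value of the last integral is $2\cdot2^j\int_{X^\circ}\mu_j\,dx\,dy$. On the other hand, at every point of $X^\circ$ we have
$$\sum_{j\geq1}2^j\mu_j=\mu\sum_{j\geq 1,\ 2^j\leq2\mu/\lambda}2^j\leq\frac{4\mu^2}{\lambda}.$$
Therefore the mean value of $\sum_j\nu_j(w,\lambda)$ is at most $16\cA/\lambda^2$.
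\end{proof}

We can now prove the result on which the rest of the paper rests. Its bounds involve neither the degree of $q$, nor the genus of $X$, nor the size of $B$.

\begin{theorem}\label{short}
Consider a period datum of rank $g$, and let $b\geq1$ be an integer. Assume that every $2$-generated subgroup of the monodromy group of $q$ has orbits of size at most $b$ on a fibre. Then there are $Z\in\HH_g$ and elements $\gamma_1,\ldots,\gamma_{b+1}$ of the image of $\rho$ such that
$$\dist(Z,\gamma_iZ)\leq1000\sqrt{gb^3}\qquad\text{for every }i,$$
and the group $\langle\gamma_1,\ldots,\gamma_{b+1}\rangle$ is not virtually solvable.
\end{theorem}
\begin{proof}
After an affine change of the coordinate $z$, we may assume that $B\setminus\{\infty\}$ lies in the open square $(1/2,1)^2$. Put $s\coloneqq500\sqrt{gb^3}$ and $\lambda\coloneqq s/(10b)$, and choose $w$ as in Lemma \ref{grid}. The square $R_0\coloneqq w+[0,1]^2$ contains $B\setminus\{\infty\}$ in its interior, so $\Phi(\partial R_0)=-\Phi(\alpha_\infty)$.

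Cut $R_0$ into two equal rectangles by a vertical segment, and cut each of these into two squares. Repeat this on all the resulting squares, and stop after a round at the end of which every square contains at most one point of $B$. The sum of $\Phi(\partial Q)$ over the final squares $Q$ is $\sum_{p\neq\infty}\Phi(\alpha_p)$. Adding up \eqref{eq:cut} over all squares and rectangles $R$ that have been cut, and using Proposition \ref{area}, we obtain
\begin{equation}\label{eq:total}
\cA=\sum_R\ \sum_{\Sigma\text{ over }R}\delta(\Sigma).
\end{equation}
Since $\pi_1(\Theta(R))$ is generated by two elements, every piece has degree at most $b$ over $\Theta(R)$.

Call a pair $(R,\Sigma)$ \emph{long} if $\len(\Sigma)\geq s$. Each $R$ is either a square of side $2^{1-j}$ or half of one, for some $j\geq1$. The graph $\Theta(R)$ then consists of $10$ or $7$ edges of $\cG_j(w)$, respectively. So $\Sigma$ is a union of at most $10b$ lifted edges, and if $(R,\Sigma)$ is long then one of these has length at least $\lambda$. An edge of $\cG_j(w)$ lies in at most two of the squares and two of the rectangles with this value of $j$. Hence a lifted edge arises from at most four pairs, and the number of long pairs is at most
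$$4\sum_{j\geq1}\nu_j(w,\lambda)\leq\frac{64\cA}{\lambda^2}=\frac{6400\,b^2\cA}{s^2}.$$
By Lemma \ref{piece}(1), their total contribution to \eqref{eq:total} is at most
$$12\pi gb\cdot\frac{6400\,b^2\cA}{s^2}=\frac{76800\,\pi}{250000}\,\cA<\cA.$$

Consequently there is a piece $\Sigma$ with $\len(\Sigma)<s$ and $\delta(\Sigma)\neq0$. By Lemma \ref{piece}(2), the image of $\pi_1(\Sigma)$ under $\rho$ is not virtually solvable. The graph $\Sigma$ has Euler characteristic at least $-b$. Choosing a vertex and a spanning tree, we get at most $b+1$ loops that generate $\pi_1(\Sigma)$, each running through every edge at most twice. These loops have length less than $2s$. Let $Z$ be the image under $f$ of a lift of the vertex, and let the $\gamma_i$ be the images under $\rho$ of the corresponding deck transformations, completed by copies of the identity if necessary. Then $\dist(Z,\gamma_iZ)<2s$, as required.
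\end{proof}

\begin{remark}
One may always take $b=\deg q$, which gives a statement about curves of bounded gonality. The point of Theorem \ref{short} is that $b$ can be much smaller than $\deg q$. For example, $b=4$ works for every cover of the line obtained by adjoining square roots of rational functions.
\end{remark}

\section{Torsion of abelian varieties}\label{sec:torsion}

Throughout this section, $K$ is a complex function field of gonality at most $n$ and $L/K$ is a Galois extension of exponent dividing $e$. We fix $t\in K$ with $[K:\C(t)]\leq n$. To apply Theorem \ref{short} to the finite subextensions of $L$, we use the solution of the restricted Burnside problem. This is due to Zelmanov for prime power exponents, and the general case follows by the reduction of Hall and Higman and the classification of finite simple groups.

\begin{theorem}[\cite{hall,zelmanov1,zelmanov2}]\label{burnside}
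For every $e\geq1$ there is an integer $b(e)$ such that every finite $2$-generated group of exponent dividing $e$ has order at most $b(e)$.
\end{theorem}

For $L=\C(t)^{(d)}$ this deep input can be avoided, since a $2$-generated subgroup of a power of the symmetric group $S_d$ embeds into a product of $(d!)^2$ copies of $S_d$.

\begin{lemma}\label{closure}
Let $F/K$ be a finite subextension of $L/K$. Then the Galois closure of $F/\C(t)$ has exponent dividing $e\cdot n!$.
\end{lemma}
\begin{proof}
Let $\sigma\in\Gal(\overline K/\C(t))$. Every conjugate of $\sigma^{n!}$ fixes $K$ pointwise, so every conjugate of $\sigma^{e\cdot n!}$ fixes $L$ pointwise. Hence $\sigma^{e\cdot n!}$ fixes all the conjugates of $F$.
\end{proof}

Let us recall how an abelian variety gives rise to a period datum. Let $F=\C(X)$ be a finite subextension of $L/K$, let $q\colon X\to\PP^1$ be given by $t$, and let $A/F$ be an abelian variety of dimension $g$. For a large enough finite set $B$, the variety $A$ extends to a polarized abelian scheme over $X^\circ$. The group $\pi_1(X^\circ)$ acts on the first homology $\Lambda\cong\Z^{2g}$ of a fibre, and we call its image the \emph{monodromy group} of $A/F$. A symplectic basis of $\Lambda\otimes\R$ turns this action into a homomorphism $\rho$ to $\Sp_{2g}(\R)$ with integral traces, whatever the degree of the polarization. The period map is holomorphic and $\rho$-equivariant, and it is non-constant if $A$ is not isotrivial. Finally, under the identification $A[N]\cong\Lambda/N\Lambda$, the group $\Gal(F(A[N])/F)$ is the reduction modulo $N$ of the monodromy group.

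\begin{remark}\label{descent}
Let $A$ be an abelian variety over $L$ and let $N\geq1$. Choose a model of $A$ over a finite subextension $F_0$, and put $F\coloneqq F_0(A[N])\cap L$. Then $F/K$ is finite and $\Gal(F(A[N])/F)=\Gal(L(A[N])/L)$. This allows us to study the division fields of $A/L$, one at a time, through monodromy groups.
\end{remark}

From now on we put
$$b\coloneqq b(e\cdot n!),\qquad s_g\coloneqq1000\sqrt{gb^3},$$
and we let $\Pi$ be the free group on generators $x_1,\ldots,x_{b+1}$.

\begin{definition}
A homomorphism $\psi\colon\Pi\to\Sp_{2g}(\R)$ is \emph{short} if its image is not virtually solvable and there is $Z\in\HH_g$ with $\dist(Z,\psi(x_i)Z)\leq s_g$ for every $i$. We denote by $\cT_g$ the set of functions $\Pi\to\Z$ of the form $\tr\circ\,\psi$, where $\psi$ is short and has integral traces.
\end{definition}

The set $\cT_g$ depends only on $g$, $e$ and $n$.

\begin{proposition}\label{traces}
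The set $\cT_g$ is finite. Moreover, let $F/K$ be a finite subextension of $L/K$ and let $A/F$ be a non-isotrivial abelian variety of dimension $g$. Then there is a short homomorphism $\psi$ with values in the monodromy group of $A/F$, and $\tr\circ\,\psi\in\cT_g$.
\end{proposition}
\begin{proof}
The second statement follows from Theorem \ref{short}, whose hypothesis holds by Lemma \ref{closure} and Theorem \ref{burnside}.

For the first one, note that for $u\in\Pi$ the equation $\tr\psi(u)=\tr\psi'(u)$ is polynomial in the entries of the symplectic matrices $\psi(x_i)$ and $\psi'(x_i)$. By Hilbert's basis theorem, finitely many of these equations imply all the others. So there is a finite set $W\subseteq\Pi$ such that an element of $\cT_g$ is determined by its restriction to $W$. Let $k$ be the largest length of a word in $W$. If $\psi$ is short and $u\in W$, then $\psi(u)$ moves a point of $\HH_g$ by at most $ks_g$. It is therefore conjugate to an element of the compact set
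$$\{\gamma\in\Sp_{2g}(\R):\dist(iI_g,\gamma\cdot iI_g)\leq ks_g\}.$$
Thus $\tr\psi(u)$ is bounded, and it can take only finitely many integer values.
\end{proof}

Our first application concerns abelian varieties without any assumption on their endomorphisms. It implies Theorem \ref{intro_level}, whose first part is the case $m=0$.

\begin{theorem}\label{level}
Let $A/L$ be a non-isotrivial abelian variety of dimension $g$.
\begin{enumerate}
\item If $\Gal(L(A[N])/L)$ is solvable of derived length at most $m$, then $N$ is bounded in terms of $g$, $e$, $n$ and $m$.
\item If $\ell$ is prime and $\Gal(L(A[\ell])/L)$ is solvable, then $\ell$ is bounded in terms of $g$, $e$ and $n$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Let $\Pi_m$ be the $m$-th derived subgroup of $\Pi$, with $\Pi_0=\Pi$. We claim that for every $T\in\cT_g$ there is $u_T\in\Pi_m$ with $T(u_T)\neq2g$. Indeed, write $T=\tr\circ\,\psi$ with $\psi$ short. If the claim failed, all powers of every element of $\psi(\Pi_m)$ would have trace $2g$, so $\psi(\Pi_m)$ would consist of unipotent matrices. By Kolchin's theorem it would be nilpotent, and then $\psi(\Pi)$ would be solvable, which it is not. Fix one $u_T$ for each $T$ in the finite set $\cT_g$.

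Now choose $F$ as in Remark \ref{descent} and $\psi$ as in Proposition \ref{traces}, and let $T=\tr\circ\,\psi$. The reduction modulo $N$ of the monodromy group has derived length at most $m$, so $\psi(u_T)$ acts trivially on $\Lambda/N\Lambda$. Hence $N$ divides the non-zero integer $T(u_T)-2g$, and $N\leq\max_{T\in\cT_g}|T(u_T)-2g|$.

(2) By a theorem of Zassenhaus \cite[Chapter 3]{wehrfritz}, the derived length of a solvable subgroup of $\GL_{2g}$ over any field is bounded in terms of $g$ alone. So this follows from (1).
\end{proof}

To bound the whole torsion subgroup, we need an element of $\psi(\Pi)$ which does not have the eigenvalue $1$. Endomorphisms guarantee that one exists.

\begin{theorem}\label{torsion}
Let $A/L$ be a non-isotrivial abelian variety of $\GL_2$-type and dimension $g$. Then $A(L)_{\tors}$ is finite, of order bounded in terms of $g$, $e$ and $n$.
\end{theorem}
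\begin{proof}
For $T=\tr\circ\,\psi\in\cT_g$ and $u\in\Pi$, the number $D_T(u)\coloneqq\det(\psi(u)-1)$ depends only on $T$ and $u$, by Newton's identities. For each $T$ such that $D_T$ is not identically zero, fix $v_T\in\Pi$ with $D_T(v_T)\neq0$. Let $D$ be an upper bound for the finitely many numbers $|D_T(v_T)|$. We show that every finite subgroup $H\subseteq A(L)$ has order at most $D$.

Let $M\subseteq\End_L(A)\otimes\Q$ be a number field of degree $g$. Choose a finite subextension $F$ over which $A$, the action of $M$ and the points of $H$ are defined. Let $\psi$ be as in Proposition \ref{traces}, and put $T=\tr\circ\,\psi$. The monodromy group commutes with $M$, and $\Lambda\otimes\Q$ has dimension $2$ over $M$. Thus $\psi([\Pi,\Pi])\subseteq\SL_2(M)$. An element of $\SL_2(M)$ with a non-zero fixed vector is unipotent. So if $D_T$ were identically zero, the group $\psi([\Pi,\Pi])$ would consist of unipotent matrices, and $\psi(\Pi)$ would be solvable by Kolchin's theorem.

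It follows that $v_T$ is defined. The group $H$ lies in the kernel of $\psi(v_T)-1$ on $\Lambda\otimes\Q/\Z$, and this kernel has order $|D_T(v_T)|\leq D$.
\end{proof}

For elliptic curves we can control the short subgroups themselves, and not only their traces. We will use the strong approximation theorem in the following form: a subgroup of $\SL_2(\Z)$ that is Zariski dense in $\SL_2$ has open closure in $\SL_2(\widehat\Z)$ \cite{nori,weisfeiler}.

\begin{theorem}\label{open_image}
There is a constant $I$, depending only on $e$ and $n$, such that for every non-isotrivial elliptic curve $E/L$ the image of $\Gal(\overline L/L)$ in $\SL_2(\widehat\Z)$ has index at most $I$. In particular, a cyclic isogeny of $E$ defined over $L$ has degree at most $I$.
\end{theorem}
\begin{proof}
We first show that, up to conjugation in $\SL_2(\Z)$, there are only finitely many short homomorphisms $\psi\colon\Pi\to\SL_2(\Z)$. After conjugating, we may assume that the point $Z$ in the definition lies in the standard fundamental domain. If $\gamma\in\SL_2(\Z)$ is not upper triangular, then $\im(\gamma Z)\leq1/\im Z$, and so $\dist(Z,\gamma Z)\geq2\log\im Z$. Since $\psi(\Pi)$ is not solvable, some $\psi(x_i)$ is not upper triangular. Hence $\im Z\leq e^{s_1/2}$, and $Z$ lies in a fixed compact set. As $\SL_2(\Z)$ acts properly discontinuously, there are finitely many possibilities for each $\psi(x_i)$.

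The image of each of these homomorphisms is Zariski dense, because proper algebraic subgroups of $\SL_2$ are virtually solvable. Let $I$ be an upper bound for the indices of their closures in $\SL_2(\widehat\Z)$. By Remark \ref{descent} and Proposition \ref{traces}, the group $\Gal(L(E[N])/L)$ has index at most $I$ in $\SL_2(\Z/N\Z)$ for every $N$. This proves the first claim. The second follows because the stabilizer in $\SL_2(\Z/N\Z)$ of a cyclic subgroup of order $N$ has index at least $N$.
\end{proof}

\begin{remark}
The hypothesis on the exponent cannot be replaced by a restriction on the primes that divide the degrees. For instance, the maximal pro-$2$ extension of the function field of $X(2)$ contains the function field of $X(2^k)$ for every $k$.
\end{remark}

\section{Curves with few points}\label{sec:curves}

In this section we use the previous results to find curves that acquire no new points over $L$, and we deduce that $L$ is not large. Until Theorem \ref{not_large}, we keep the notation of Section \ref{sec:torsion}. Some condition on the curve is needed beyond having large genus, since every hyperelliptic curve has non-constant points over $\C(t)^{(2)}$.

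\begin{theorem}\label{constant_points}
We have $C(L)=C(\C)$ in each of the following cases.
\begin{enumerate}
\item $C$ is a smooth projective complex curve of genus at least $2$ with systole greater than $s_1$.
\item $C=X(N)$, where $N$ is sufficiently large in terms of $e$ and $n$.
\end{enumerate}
In particular, every smooth projective complex curve of genus at least $2$ has a finite \'etale cover with only constant points over $L$.
\end{theorem}
\begin{proof}
(1) A point of $C(L)\setminus C(\C)$ is a non-constant map $X\to C$, where $\C(X)$ is a finite subextension of $L/K$. Let $q\colon X\to\PP^1$ be given by $t$, and choose $B$ as in Definition \ref{datum}. Write $C=\Delta\backslash\HH_1$ with $\Delta\subseteq\mathrm{PSL}_2(\R)$. The map $X^\circ\to C$ lifts to a holomorphic map of universal covers, which is equivariant for a homomorphism $\pi_1(X^\circ)\to\Delta$. This homomorphism lifts to $\SL_2(\R)$ because $\pi_1(X^\circ)$ is free, and we obtain a period datum of rank $1$.

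By Lemma \ref{closure} and Theorem \ref{burnside}, we can apply Theorem \ref{short}. The resulting elements $\gamma_i$ move a point by at most $s_1$, whereas non-trivial elements of $\Delta$ move every point by more than $s_1$. Hence $\gamma_i=\pm1$ for all $i$, which is a contradiction.

(2) For $N\geq3$, a non-constant point of $X(N)(L)$ gives a non-isotrivial elliptic curve $E/L$ with $E[N]\subseteq E(L)$. So $N$ is bounded by Theorem \ref{level}.

For the last claim, recall that the fundamental group of a compact hyperbolic surface is residually finite and has only finitely many conjugacy classes of length at most $s_1$. A normal subgroup of finite index that avoids the non-trivial ones defines a cover to which (1) applies.
\end{proof}

The next corollary restates this in classical terms. Put $K_{d,0}\coloneqq\C(t)$ and $K_{d,m+1}\coloneqq(K_{d,m})^{(d)}$. The field $K_{d,m}$ consists of the algebraic functions that can be obtained from $t$ by solving any number of equations of degree at most $d$, nested to depth at most $m$.

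\begin{corollary}\label{nested}
Let $d\geq2$ and $m\geq1$. Curves of sufficiently large systole, and modular curves $X(N)$ of sufficiently large level, have no non-constant points over $K_{d,m}$.
\end{corollary}
\begin{proof}
Each $K_{d,m}$ is stable under $\Gal(\overline{\C(t)}/\C(t))$, and $K_{d,m+1}/K_{d,m}$ has exponent dividing $d!$. So $K_{d,m}/\C(t)$ is Galois of exponent dividing $(d!)^m$, and Theorem \ref{constant_points} applies.
\end{proof}

We conclude with the answer to part (2) of Question \ref{question}, for which we allow any field of constants of characteristic $0$. That the points of a curve over a large field cannot be confined to a subfield in this way is due to Fehm \cite{fehm}; we include the short argument in the case that we need.

\begin{theorem}\label{not_large}
Let $K$ be a function field of one variable over a field $k$ of characteristic $0$, and let $L/K$ be a Galois extension of finite exponent. Then $L$ is not large. In particular, $K^{(d)}$ is not large for any $d\geq2$.
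\end{theorem}
\begin{proof}
Algebraic extensions of large fields are large \cite[Proposition 1.2]{pop}. Replacing $K$ and $L$ by their composita with $\overline k$, we may therefore assume that $k$ is algebraically closed, and we fix an embedding $\overline\Q\subseteq k$. Choose $t\in K\setminus k$. By the proof of Lemma \ref{closure}, there is $e'\geq1$ such that every finite subextension of $L/k(t)$ has Galois closure of exponent dividing $e'$. Choose $N$ as in Theorem \ref{constant_points}(2) for exponent $e'$ and gonality $1$, and let $C\coloneqq X(N)$, regarded as a curve over $\overline\Q$.

We claim that $C(L)=C(k)$. Otherwise there are a Galois cover $X\to\PP^1$ over $k$ of exponent dividing $e'$ and a non-constant map $X\to C$. These data, together with the automorphisms of the cover, are defined over a countable algebraically closed subfield of $k$. Embedding this subfield into $\C$ over $\overline\Q$, we contradict the choice of $N$.

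Now let $P\in C(k)$ and let $x\in k(C)$ be a uniformizer at $P$. Let $U\subseteq C$ be an affine neighbourhood of $P$ on which $x$ is regular and has no other zero. Consider the curve over $L$ given by
$$V\coloneqq\{(Q,Q')\in U\times U:\ x(Q')=t\,x(Q)\}.$$
It is smooth at $(P,P)$. If $(Q,Q')\in V(L)$, then $x(Q)$ and $x(Q')$ lie in $k$ by the claim. Since $t\notin k$, both vanish, and so $Q=Q'=P$. Hence a smooth connected neighbourhood of $(P,P)$ in $V$ is a smooth curve over $L$ with exactly one rational point.
\end{proof}

\end{document}
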